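# Short proofs of the Hidano–Wang well-posedness theorems for the nonlinear half-wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hidano and Wang on well-posedness of $i\partial_tu-\sqrt{-\Delta}\,u=F(u)$ in $H^s$, including persistence of regularity and critical scattering. Its main difficulty is a chain rule of arbitrary order $s<p$. We derive this from the fact that a polynomial in a band-limited function is band-limited. We also reprove their radial theorem in $H^s$, $s>1/2$, without any chain rule or Muckenhoupt weight theory.

## 1. Introduction

Write $D=\sqrt{-\Delta}$ on $\mathbb R^n$ and $U(t)=e^{-itD}$. Fix $p>1$ and put $s_c=\frac n2-\frac1{p-1}$. We study the Cauchy problem in the integral form
$$u=\Phi u,\qquad \Phi u(t)=U(t)u_0-i\int_0^tU(t-t')F(u(t'))\,dt'. \tag{1}$$

### 1.1 The theorems

Let $k=\lceil p\rceil-1$ and identify $\mathbb C$ with $\mathbb R^2$. We use the following hypothesis, which is implied by property $(F)_{k,p}$ of [HW].

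**(H)** $F\in C^k$, $F^{(j)}(0)=0$ for $0\le j\le k$, and $|F^{(k)}(z)-F^{(k)}(z')|\lesssim|z-z'|^{p-k}$.

Homogeneous polynomials of degree $p$ in $z,\bar z$ satisfy (H), and they include the "algebraic" nonlinearities of [HW]. Put $p^*=\infty$ for these polynomials and $p^*=p$ otherwise.

By Taylor's formula, (H) gives $|F'(z)|\lesssim|z|^{p-1}$. Hence it implies

**(L)** $F(0)=0$ and $|F(z)-F(z')|\le C_F\,(|z|^{p-1}+|z'|^{p-1})\,|z-z'|$.

The main theorem is the following.

**Theorem A** ([HW, Theorem 1.1]). *Let $n\ge1$, assume (H), and let*
$$s\ge s_c,\qquad \max\Big(\frac{n-1}2,\frac{n+1}4\Big)<s<p^*.$$
*There is an exponent $q$ with $q\ge p-1$ and $\frac1q\ge\frac n2-s$, either infinite or larger than $\max(2,\frac4{n-1})$, such that the following hold.*

1. *For each $u_0\in H^s$ there is $T>0$ such that (1) has a unique solution*
$$u\in L^\infty(0,T;H^s)\cap C([0,T];L^2)\cap L^q(0,T;L^\infty).$$
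*Moreover, $u\in C([0,T];H^s)$.*
2. *If also $u_0\in H^{s_1}$ with $s<s_1<p^*$, then $u\in C([0,T];H^{s_1})$ for the same $T$.*
3. *If $s=s_c$, there is $\varepsilon_0>0$ such that, whenever $\|D^{s}u_0\|_2<\varepsilon_0$, the solution is global and $\|u(t)-U(t)u_0^+\|_{H^s}\to0$ as $t\to\infty$ for some $u_0^+\in H^s$.*

As in [HW], the value $s=s_c$ is allowed for $n=2$, $p>5$ and for $n\ge3$, $p>3$, provided $s_c<p^*$.

The other principal result of [HW] settles a case left open in [BGV].

**Theorem B** ([HW, Theorem 1.2]). *Let $n\ge2$, $1<p<1+\frac2{n-1}$ and $\frac12<s_1\le s\le1$, and assume (L). Put*
$$\delta=1-\tfrac{(n-1)(p-1)}2,\qquad \Lambda(f)=\|D^{s_1}f\|_2^{1/2}\|D^{1-s_1}f\|_2^{1/2}.$$
*There is $c=c(n,p,s_1,C_F)>0$ with the following property. For each nonzero radial $u_0\in H^s$ and $T=c\,\Lambda(u_0)^{-(p-1)/\delta}$, equation (1) has a unique radial solution $u\in L^\infty(0,T;H^s)\cap C([0,T];L^2)$. Moreover,*
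$$|x|^{-(1-\delta)/2}D^\sigma u\in L^2((0,T)\times\mathbb R^n)\qquad(0\le\sigma\le s).$$

This statement is slightly more general than the original, which assumes $s<n/2$ and that $F$ is differentiable. The separate long-time results for small radial data in [HW, Theorems 1.3 and 1.4] are not treated here.

### 1.2 Previous proofs

Dinh [Di] obtained a result like Theorem A under a stronger smoothness restriction involving $\lceil s\rceil$. The full range requires the chain rule
$$\|D^sF(u)\|_2\lesssim\|u\|_\infty^{p-1}\|D^su\|_2,\qquad 0\le s<p^*. \tag{2}$$
I know of the following approaches to such estimates.

- Ginibre, Ozawa and Velo [GOV] treat $s<\min(2,p)$ by second differences. Fujiwara [Fu] adapts this to $L^r$-based Sobolev spaces using maximal functions.
- Hidano and Wang [HW] reach all orders through a Faà di Bruno type expansion of the $(k+1)$-st difference of $F(u)$. They then use the difference characterization of Besov spaces and interpolation inequalities.
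- The inhomogeneous estimate is in Runst and Sickel [RS, Chapter 5]. Their method expands $F$ under the Littlewood–Paley kernel. It then needs product estimates for the powers of $u$ and a maximal estimate for the remainder.
- Kwak and Kwon [KK] treat pure powers on the torus, with finite Lebesgue exponents, by induction. They build on the chain rule of order at most one and on Visan's chain rule for Hölder functions.

For Theorem B, the only proof I know is that of [HW]. It imports local energy estimates for the second-order wave equation and transfers them by weighted bounds for Riesz transforms. It then applies the weighted chain rule of [HJLW], which rests on weighted Littlewood–Paley theory and weighted vector-valued maximal inequalities.

### 1.3 What is new

The contribution is in the proofs.

**For Theorem A**, we truncate $u$ in frequency before expanding $F$. The Littlewood–Paley projection then annihilates the whole Taylor polynomial. One short computation proves (2) at every order, for polynomial and non-polynomial $F$. It needs no higher differences, product rule, maximal function or induction. The Strichartz estimate and the contraction argument are standard, and we include their proofs.

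**For Theorem B**, we control $u$ by comparing it with its translates, so the contraction estimate also supplies all the regularity. The space-time estimates reduce to Hardy's inequality on the line.

Several devices are borrowed. Frequency truncation is used for smoother $F$ in [Ta, Lemma A.9], and expansion under the kernel in [RS]. Section 4 uses a Bourgain norm [Bo] and a reduction to one variable in the manner of Agmon [Ag]. Deducing regularity from stability and translation invariance is familiar from Kruzhkov's theory of conservation laws.

### 1.4 Tools and notation

Besides elementary Fourier and functional analysis, we use three textbook facts. See [St] for the first two and [Ta, Lemma A.2] for the third.

- **(T1)** For $n\ge2$, $\big|\int_{S^{n-1}}e^{ix\cdot\omega}d\omega\big|\lesssim(1+|x|)^{-(n-1)/2}$.
- **(T2)** (Hardy–Littlewood–Sobolev.) For $2<q<\infty$, $\iint_{\mathbb R^2}|t-t'|^{-2/q}|g(t)g(t')|\,dt\,dt'\lesssim\|g\|_{q'}^2$.
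- **(T3)** (Hardy.) For $0<\beta<\frac12$, $\||x|^{-\beta}g\|_{L^2(\mathbb R)}\lesssim\||\xi|^\beta\hat g\|_{L^2(\mathbb R)}$.

Fix a smooth radial $\phi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\mathbb Z$, let $S_j$ have symbol $\phi(2^{-j}\xi)$ and put $P_j=S_j-S_{j-1}$. The symbol of $P_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Its kernel is $\psi_j(y)=2^{jn}\psi(2^jy)$ with $\psi$ Schwartz. By Plancherel,
$$\|D^sf\|_2^2\simeq\sum_j2^{2js}\|P_jf\|_2^2.$$

## 2. The chain rule

**Lemma 1.** *Under (H), estimate (2) holds for all $u\in H^s\cap L^\infty$.*

*Proof.* The case $s=0$ follows from (L), so let $s>0$. Put
$$A=\|u\|_\infty,\qquad b_l=A^{p-1}2^{ls}\|P_lu\|_2.$$
Fix an integer $m$ with $2^m>4p$. Given $j$, let $v=S_{j-m}u$. Since $\|v\|_\infty\lesssim A$, (L) gives
$$2^{js}\|P_j(F(u)-F(v))\|_2\lesssim2^{js}A^{p-1}\|u-v\|_2\le\sum_{l>j-m}2^{-(l-j)s}\,b_l. \tag{3}$$

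Every polynomial of degree at most $p$ in $v,\bar v$ is a bounded smooth function with Fourier support in $|\xi|\le p\,2^{j-m+1}<2^{j-1}$. **Its convolution with $\psi_j$ therefore vanishes at every point.** In particular, $P_jF(v)=0$ if $p^*=\infty$.

Otherwise, let $\Pi_\zeta$ be the Taylor polynomial of $F$ of degree $k$ at $\zeta$. By (H),
$$|F(z)-\Pi_\zeta(z)|\lesssim|z-\zeta|^p.$$
For each fixed $x$, we may subtract the polynomial with $\zeta=v(x)$:
$$
\begin{aligned}
|P_jF(v)(x)|&=\Big|\int\psi_j(y)\,\big(F-\Pi_{v(x)}\big)\big(v(x-y)\big)\,dy\Big|\\
&\lesssim\int|\psi_j(y)|\,|v(x-y)-v(x)|^p\,dy.
\end{aligned}
$$
Since $\|v(\cdot-y)-v\|_{2p}\le|y|\,\|\nabla v\|_{2p}$, Minkowski's and Bernstein's inequalities give
$$\|P_jF(v)\|_2\lesssim2^{-jp}\|\nabla v\|_{2p}^p\lesssim\Big(\sum_{l\le j-m}2^{l-j}\|P_lu\|_{2p}\Big)^p.$$
Also $\|P_lu\|_{2p}^p\le\|P_lu\|_\infty^{p-1}\|P_lu\|_2\lesssim2^{-ls}b_l$. Thus
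$$2^{js}\|P_jF(v)\|_2\lesssim\Big(\sum_{l\le j-m}2^{-(j-l)(1-s/p)}\,b_l^{1/p}\Big)^p. \tag{4}$$

The sums in (3) and (4) are convolutions with summable sequences, because $s>0$ and $s<p$ respectively. Apply Young's inequality in $\ell^2$ to the first and in $\ell^{2p}$ to the second. This gives
$$\|D^sF(u)\|_2\lesssim\|b\|_{\ell^2}\simeq A^{p-1}\|D^su\|_2.\qquad\square$$

*Remark.* Replacing $L^2,L^{2p},\ell^2,\ell^{2p}$ by $L^q,L^{pq},\ell^r,\ell^{pr}$, the same lines prove the Besov version $\|F(u)\|_{\dot B^s_{q,r}}\lesssim\|u\|_\infty^{p-1}\|u\|_{\dot B^s_{q,r}}$ for $0<s<p^*$ and $1\le q,r\le\infty$.

## 3. Proof of Theorem A

The next estimate is due to Klainerman and Machedon (see [FW]). We give the usual $TT^*$ proof.

**Lemma 2.** *Let $n\ge2$, $\max(2,\frac4{n-1})<q<\infty$ and $\gamma=\frac n2-\frac1q$. Then, for $f\in H^\gamma$,*
$$\|U(t)f\|_{L^q(\mathbb R;L^\infty)}\lesssim\|D^\gamma f\|_2.$$

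*Proof.* The kernel of $U(t)D^{-2\gamma}P_0$ is $O((1+|t|)^{-(n-1)/2})$. To see this, write it in polar coordinates. Use (T1) if $|x|\ge|t|/2$, and integrate by parts repeatedly in $|\xi|$ if $|x|<|t|/2$.

By scaling, the kernel of $U(t)D^{-2\gamma}$ is therefore bounded by a constant times
$$\sum_j2^{2j/q}(1+2^j|t|)^{-(n-1)/2}\lesssim|t|^{-2/q},$$
where we used $0<\frac2q<\frac{n-1}2$. For $g\in C_c^\infty(\mathbb R^{1+n})$, expanding the square and applying (T2) gives
$$\Big\|\int D^{-\gamma}U(-t)g(t)\,dt\Big\|_2^2\lesssim\iint\frac{\|g(t)\|_1\|g(t')\|_1}{|t-t'|^{2/q}}\,dt\,dt'\lesssim\|g\|_{L^{q'}L^1}^2.$$
The lemma follows by duality. $\square$

**Choice of $q$.** If $s>n/2$, take $q=\infty$. If $s=n/2$, take any finite $q>\max(4,p-1)$. If $s<n/2$, take $\frac1q=\frac n2-s$.

In the last two cases, the hypotheses on $s$ give $n\ge2$ and $q>\max(2,\frac4{n-1})$. In all cases $\theta=1-\frac{p-1}q$ is nonnegative, and it vanishes exactly when $s=s_c$.

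Write $Z=L^q(0,T;L^\infty)$. Put $N(f)=\|f\|_2+\|D^sf\|_2$ if $s>s_c$, and $N(f)=\|D^sf\|_2$ if $s=s_c$. By Lemma 2, or by Sobolev embedding when $q=\infty$,
$$\|U(\cdot)f\|_Z\le C_0N(f), \tag{5}$$
with $C_0$ independent of $T$.

**Uniqueness.** Let $u,v\in C([0,T];L^2)$ solve (1), with $\|u(t)\|_\infty^{p-1}$ and $\|v(t)\|_\infty^{p-1}$ integrable in time. By (L),
$$\|u(t)-v(t)\|_2\le C_F\int_0^t\big(\|u\|_\infty^{p-1}+\|v\|_\infty^{p-1}\big)\|u-v\|_2\,dt'.$$
Gronwall's inequality gives $u=v$. This uniqueness class contains the one in the theorem and does not depend on $s$ or $q$.

**Existence.** Let $M=N(u_0)$ and $a\ge\|U(\cdot)u_0\|_Z$. Let $B$ consist of those $u\in C([0,T];L^2)$ for which
$$\|u\|_Z\le2a,\qquad\sup_t\|D^\sigma u(t)\|_2\le2\|D^\sigma u_0\|_2\quad(\sigma=0,s).$$
This set is nonempty, and it is closed in $C([0,T];L^2)$ by Fatou's lemma.

For $u\in B$, Hölder's inequality gives $\int_0^T\|u\|_\infty^{p-1}dt\le\kappa:=T^\theta(2a)^{p-1}$. By Lemma 1,
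$$\|D^\sigma F(u)\|_{L^1(0,T;L^2)}\lesssim\kappa\|D^\sigma u_0\|_2\qquad(\sigma=0,s). \tag{6}$$
In particular, $\Phi u\in C([0,T];H^s)$. From (5), (6), (L) and Minkowski's inequality we get, for $u,v\in B$,
$$
\begin{aligned}
\|D^\sigma\Phi u\|_{L^\infty L^2}&\le(1+C_1\kappa)\|D^\sigma u_0\|_2,\\
\|\Phi u\|_Z&\le a+C_1\kappa M,\\
\|\Phi u-\Phi v\|_{L^\infty L^2}&\le C_1\kappa\|u-v\|_{L^\infty L^2}.
\end{aligned}
$$
So $\Phi$ is a contraction of $B$ provided
$$C_1\kappa\le\tfrac12,\qquad C_1\kappa M\le a. \tag{7}$$

If $s>s_c$, take $a=C_0M$. Since $\theta>0$, (7) holds for a time $T$ depending only on an upper bound for $\|u_0\|_{H^s}$.

If $s=s_c$, then $\kappa=(2a)^{p-1}$ with $p-1=q>2$, so (7) holds for small $a>0$. Fix such an $a$. Since $q<\infty$, we can then choose $T$ so small that $\|U(\cdot)u_0\|_Z\le a$. This proves part 1.

**Persistence.** Since $s_1>s_c$, part 1 gives a solution continuous in $H^{s_1}$, for a time depending only on a bound for the $H^{s_1}$ norm of the data. By uniqueness it equals $u$. As long as it exists within $[0,T]$, Lemma 1 and Gronwall's inequality give
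$$\|u(t)\|_{H^{s_1}}\le\|u_0\|_{H^{s_1}}\exp\Big(C\int_0^T\|u\|_\infty^{p-1}dt'\Big).$$
The right side is finite, so the $H^{s_1}$ solution extends to $[0,T]$ in steps of fixed length. This proves part 2.

**Scattering.** If $s=s_c$ and $M=\|D^su_0\|_2$ is small enough, then $a=C_0M$ satisfies (7) for every $T$. Hence $u$ is global, and $F(u)\in L^1(0,\infty;H^s)$ by (6). Therefore
$$U(-t)u(t)=u_0-i\int_0^tU(-t')F(u(t'))\,dt'$$
converges in $H^s$ to some $u_0^+$. This proves part 3 and completes the proof of Theorem A. $\square$

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. Put
$$\beta=\frac{1-\delta}2=\frac{(n-1)(p-1)}4\in\big(0,\tfrac12\big),\qquad w_y(x)=|x-y|^{-\beta},\qquad Q=(0,1)\times\mathbb R^n.$$
We work on the unit time interval and rescale at the end.

### 4.1 Linear estimates

Let $\mathcal F$ be the space-time Fourier transform. For $u$ defined for $t\ge0$, set
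$$\tilde u=\mathcal F(\mathbf 1_{t>0}\,e^{-t}u),\qquad\lambda(\tau,\xi)=1+i(\tau+|\xi|),\qquad[u]=\big\||\lambda|^\beta\tilde u\big\|_{L^2}.$$
Let $X$ be the Banach space of continuous $u:[0,\infty)\to L^2$ with finite norm
$$\|u\|_X=\max\Big(\sup_t\|u(t)\|_2,\ [u]\Big).$$
For $G$ on $Q$, extended by zero, put $\mathcal IG(t)=\int_0^tU(t-t')G(t')\,dt'$.

Applying (T3) in the variable $x_1$ gives
$$\|w_yf\|_2\lesssim\|f\|_{H^\beta}. \tag{8}$$
By duality, $w_yg\in L^2(0,1;H^{-\beta})$ for $g\in L^2(Q)$. All Duhamel integrals below, including the one in (1), are thus defined in $H^{-\beta}$.

**Lemma 3.** *There is $K=K(n,\beta)$ such that, for all $y\in\mathbb R^n$:*

- (a) $\|w_yu\|_{L^2(Q)}\le K[u]$ *for* $u\in L^\infty(0,\infty;L^2)$;
- (b) $\|U(\cdot)f\|_X\le K\|f\|_2$;
- (c) $\|\mathcal I(w_yg)\|_X\le K\|g\|_{L^2(Q)}$.

*Proof.* We first show that, for $v\in L^2(\mathbb R^{1+n})$,
$$\|w_yv\|_{L^2}\lesssim\big\||\lambda|^\beta\mathcal Fv\big\|_{L^2}. \tag{9}$$
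By translation we may take $y=0$. Split $\xi$-space into $2n$ congruent cones. By symmetry we may assume that $\mathcal Fv$ is supported where $\xi_1\ge\max_{j\ge2}|\xi_j|$.

Fix $\tau$ and $\xi'=(\xi_2,\dots,\xi_n)$. On the resulting half-line, the function $\xi_1\mapsto\tau+|\xi|$ has derivative at least $n^{-1/2}$. Let $a$ be its zero, or the endpoint of the half-line if it has no zero. Then $|\xi_1-a|\le\sqrt n\,|\lambda|$ on the half-line.

Let $V(x_1)$ be the Fourier transform of $v$ in $(t,x')$, evaluated at $(\tau,\xi')$. Applying (T3) to $e^{-iax_1}V$ gives
$$\int|x_1|^{-2\beta}|V|^2dx_1\lesssim\int|\xi_1-a|^{2\beta}|\mathcal Fv|^2d\xi_1\lesssim\int|\lambda|^{2\beta}|\mathcal Fv|^2d\xi_1.$$
Integrate in $(\tau,\xi')$, and use Plancherel and $|x|\ge|x_1|$. This proves (9), and hence (a).

Since $\beta<\frac12$, the integral $J=\int|\lambda|^{2\beta-2}d\tau$ is finite and independent of $\xi$. For $u=U(\cdot)f$ we have $\tilde u=\hat f/\lambda$, which gives (b).

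For (c), let $G=w_yg$ and $u=\mathcal IG$, so that $\tilde u=\tilde G/\lambda$. The dual of (9) gives
$$\big\||\lambda|^{1-\beta}\tilde u\big\|_{L^2}=\big\||\lambda|^{-\beta}\tilde G\big\|_{L^2}\lesssim\|g\|_{L^2(Q)}.$$
The left side dominates $[u]$, because $|\lambda|\ge1$ and $1-\beta>\beta$. By Cauchy–Schwarz it also dominates $J^{-1/2}\|\tilde u\|_{L^2_\xi L^1_\tau}$. Fourier inversion in $\tau$ and dominated convergence now show that $u$ is continuous in $L^2$, with $e^{-t}\|u(t)\|_2\lesssim\|g\|_{L^2(Q)}$. Since $\|u(t)\|_2$ is constant for $t\ge1$, (c) follows. $\square$

### 4.2 The nonlinear estimate

Put $\eta=(4C_FK^2)^{-1}$. Suppose that $u,v\in X$ satisfy $|u|^{p-1}\le\eta w_y^2$ and $|v|^{p-1}\le\eta w_z^2$ on $Q$, for some $y,z\in\mathbb R^n$. By (L), we can write $F(u)-F(v)=w_yg_1+w_zg_2$ on $Q$, where
$$|g_1|\le C_F\eta\,w_y|u-v|,\qquad|g_2|\le C_F\eta\,w_z|u-v|.$$
Parts (c) and (a) of Lemma 3 then give
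$$\|\mathcal I(F(u)-F(v))\|_X\le\tfrac12\|u-v\|_X. \tag{10}$$
The two centres $y,z$ may differ. This is what will replace the weighted chain rule.

The pointwise hypothesis comes from the radial Sobolev inequality, whose proof we recall. Let $f\in H^{s_1}$ be radial, with $\hat f(\xi)=g(|\xi|)$. By (T1) and Cauchy–Schwarz, for almost every $x$ and every $R>0$,
$$|x|^{\frac{n-1}2}|f(x)|\lesssim\int_0^\infty|g(\rho)|\rho^{\frac{n-1}2}d\rho\lesssim R^{s_1-\frac12}\|D^{1-s_1}f\|_2+R^{\frac12-s_1}\|D^{s_1}f\|_2.$$
(For the first inequality, apply Fourier inversion to $S_jf$ and let $j\to\infty$.) Optimizing in $R$ bounds the left side by $C\Lambda(f)$. Hence there is $\varepsilon=\varepsilon(n,p,s_1,C_F)>0$ such that
$$f\text{ radial},\quad\Lambda(f)\le\varepsilon\quad\Longrightarrow\quad|f|^{p-1}\le\eta w_0^2. \tag{11}$$

### 4.3 Existence on $[0,1]$ when $2K\Lambda(u_0)\le\varepsilon$

Write $f^h(x)=f(x-h)$. Let $E$ be the set of radial $u\in X$ such that
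$$\|u\|_X\le2K\|u_0\|_2,\qquad\|u^h-u\|_X\le2K\|u_0^h-u_0\|_2\quad\text{for all }h\in\mathbb R^n. \tag{12}$$
It is closed in $X$ and contains $0$.

For $0<\sigma<1$, scaling and rotation invariance give
$$\int|e^{-ih\cdot\xi}-1|^2\,|h|^{-n-2\sigma}dh=c_{n,\sigma}|\xi|^{2\sigma},\qquad0<c_{n,\sigma}<\infty.$$
Square the second condition in (12) and integrate against $|h|^{-n-2\sigma}dh$, separately for $[\,\cdot\,]$ and for the $L^2$ norm at each time. The constant $c_{n,\sigma}$ cancels, and every $u\in E$ satisfies
$$\max\Big(\sup_t\|D^\sigma u(t)\|_2,\ [D^\sigma u]\Big)\le2K\|D^\sigma u_0\|_2\qquad(0\le\sigma\le s). \tag{13}$$
Here the case $\sigma=0$ is the first condition in (12), and the case $\sigma=s=1$ follows by letting $\sigma\uparrow1$.

In particular $\Lambda(u(t))\le\varepsilon$. By (11), $|u^h|^{p-1}\le\eta w_h^2$ for every $h$.

Define $\Phi u=U(\cdot)u_0-i\,\mathcal IF(u)$. This agrees with (1) on $[0,1]$ and preserves radial symmetry. For $u,v\in E$, apply (10) to the pairs $(u,0)$, $(u^h,u)$ and $(u,v)$. Since $U$ and $\mathcal I$ commute with translations, Lemma 3(b) gives
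$$
\begin{aligned}
\|\Phi u\|_X&\le K\|u_0\|_2+\tfrac12\|u\|_X,\\
\|(\Phi u)^h-\Phi u\|_X&\le K\|u_0^h-u_0\|_2+\tfrac12\|u^h-u\|_X,\\
\|\Phi u-\Phi v\|_X&\le\tfrac12\|u-v\|_X.
\end{aligned}
$$
Thus $\Phi$ is a contraction of $E$. By (13) and Lemma 3(a), its fixed point lies in $L^\infty(0,1;H^s)\cap C([0,1];L^2)$ and satisfies $w_0D^\sigma u\in L^2(Q)$ for $0\le\sigma\le s$.

### 4.4 Lifespan and uniqueness

A function $u$ solves (1) on $[0,T]$ exactly when $u_T(t,x)=T^{1/(p-1)}u(Tt,Tx)$ solves it on $[0,1]$, with the rescaled data and the nonlinearity
$$F_T(z)=T^{p/(p-1)}F(T^{-1/(p-1)}z).$$
This nonlinearity satisfies (L) with the same constant $C_F$. Moreover,
$$\Lambda(u_T(t))=T^{\delta/(p-1)}\Lambda(u(Tt)).$$
Section 4.3 therefore gives existence and the weighted bounds in Theorem B, with $c=(\varepsilon/(2K))^{(p-1)/\delta}$.

Finally, let $u,v$ be radial solutions in $L^\infty(0,T;H^s)\cap C([0,T];L^2)$ with the same data. Both $\Lambda(u(t))$ and $\Lambda(v(t))$ are bounded. Cut $[0,T]$ into finitely many intervals so short that, after translating and rescaling any one of them to $[0,1]$, both quantities are at most $\varepsilon$.

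On such an interval, $w_0u\in L^2(Q)$ by (8), and $|F(u)|\le C_F\eta\,w_0^2|u|$ by (11). By Lemma 3(b) and (c), the function $u$, continued as a free wave for $t>1$, belongs to $X$. The same holds for $v$. If they agree at the left endpoint, (10) gives $\|u-v\|_X\le\frac12\|u-v\|_X$, so they agree on the interval. Taking the intervals in order gives $u=v$ on $[0,T]$. $\square$
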